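\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}
\newcommand{\pf}{\noindent\textbf{Proof}: }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1}\quad\itshape}{\par\medskip}

\title{A short proof of Zelditch's theorem on\\ surfaces of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We give a short proof that the Laplace spectrum distinguishes between simple
analytic surfaces of revolution with simple length spectrum. No twist or
non-degeneracy condition is needed.
\end{abstract}

\section{Introduction}

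Zelditch [Z] proved that two isospectral metrics in a generic class
$\mathcal R^*$ of simple analytic metrics of revolution on $S^2$ are isometric.
The purpose of this article is to give a shorter and more elementary proof. It
applies to a class $\mathcal M\supset\mathcal R^*$, described in
Definition (0.1).

\begin{stmt}{Theorem}
If the Laplacians of $g,\tilde g\in\mathcal M$ have the same eigenvalues with the
same multiplicities, then $g$ and $\tilde g$ are isometric. In particular this
holds for $g,\tilde g\in\mathcal R^*$.
\end{stmt}

To state the hypotheses, write $g=dr^2+a(r)^2d\theta^2$, where $r\in[0,L]$ is the
distance from one pole. The profile $a$ is positive on $(0,L)$ and extends to an
odd $2L$-periodic function with $a'(0)=1$, $a'(L)=-1$. The extension is analytic
when $g$ is. The geodesics through the poles, or \emph{meridians}, are closed of
length $2L$. Throughout, iterates of closed geodesics count as closed geodesics.

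\begin{stmt}{(0.1) Definition}
$\mathcal M$ is the class of metrics of revolution on $S^2$ such that:

\textup{(a)} $g$ is real analytic;

\textup{(b)} $a$ has exactly one critical point in $(0,L)$;

\textup{(c)} every closed geodesic whose length is a multiple of $2L$ is a
meridian.
\end{stmt}

The class $\mathcal R^*$ is defined by (a), (b) and three more conditions: the
critical point of $a$ is non-degenerate; the Poincar\'e map of the equator is a
twist map; and the length spectrum is simple. The last one means that the closed
geodesics form clean critical manifolds of the length functional and that, up to
orientation, different components have different lengths. The $p$-fold meridians
form one such component (see the Remark in \S1). So (c) holds and
$\mathcal R^*\subset\mathcal M$. It was already remarked in [Z] that simplicity
matters only for the meridians.

Before [Z], Br\"uning and Heintze [B.H] had treated mirror symmetric surfaces. The
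proof in [Z] has two halves. The first uses the quantized torus action of Colin de
Verdi\`ere [CV.1], expresses the wave invariants as non-commutative residues, and
recovers the full quantum normal form by an induction on stationary phase
coefficients. The second computes two terms of the normal form by Maslov's method
and inverts them by fractional calculus. Other treatments of the second half, or
of its analogue for Schr\"odinger operators, are given in [Gur], [CV.2], [G.W] and
[D.M.S]. They start from the joint spectrum of $\Delta$ and $\partial_\theta$, or
from a semiclassical spectrum, and so do not replace the first half. Lengths of
closed geodesics alone do not determine the metric [A.M].

We keep Zelditch's division into two lemmas and simplify both. The main point is
to move the radial equation to a line $\im r=\delta$. Since $a$ is periodic, this
line is a closed contour. For modes close to the meridians it meets neither the
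poles nor the turning points. The simplest form of the WKB method then gives a
quantization rule
\[
\lambda G_0(m/\lambda)+\lambda^{-1}G_1(m/\lambda)+\dots\ \in\ \Z+\tfrac12
\]
for the eigenvalues $\lambda^2$ of angular momentum $m$, in which
\begin{equation}\tag{0.2}
\begin{aligned}
G_0(\mu)&=\frac1{2\pi}\oint\Big(1-\frac{\mu^2}{a^2}\Big)^{1/2}dr,\\
G_1(\mu)&=-\frac1{16\pi}\oint\frac{a'^2}{a^2}\Big(1-\frac{\mu^2}{a^2}\Big)^{-5/2}dr .
\end{aligned}
\end{equation}
Here $\oint$ is the integral over one period of the line, and $\mu$ is small.
These functions are visibly even and analytic, and nothing has to be regularized.
The Theorem follows at once from two statements about them.

\begin{stmt}{Main Lemma}
Isospectral metrics in $\mathcal M$ have the same germs $G_0,G_1$ at $\mu=0$.
\end{stmt}

\begin{stmt}{Final Lemma}
Two metrics which satisfy \textup{(a), (b)} and have the same germs $G_0,G_1$ at
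$\mu=0$ are isometric.
\end{stmt}

The second simplification is that no individual wave invariant is computed. After
a rescaling, the singularity of the wave trace at $2pL$ is a series in $p^2$, and
its first two coefficients give $G_0$ and $G_1$. This replaces the induction of
[Z]. It uses no stationary phase expansion, which is why the twist and
cleanliness hypotheses disappear. Apart from textbook analysis, we quote only two
general facts about pseudodifferential operators, both stated in \S3.

Several ideas are borrowed. Separating unknowns by iterating a closed geodesic
comes from [G] and [Z]. Poisson summation over a quantization rule goes back to
[B.T] and [CV.1]. Passing around turning points in the complex plane is Zwaan's
method (see [B.M, \S3]), and Dunham [Du] wrote the higher Bohr--Sommerfeld terms
as contour integrals. The parity argument in Corollary (2.6) is that of [B.H]. The
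last step of \S5, which recovers two slopes from their sum and the sum of their
reciprocals, is Zelditch's.

We do not know whether (b) or (c) can be dropped. In particular, (c) still
excludes Zoll surfaces.

\section{Classical dynamics}

Fix $\delta>0$ such that $a$ is holomorphic near the strip $|\im r|\le\delta$ and
vanishes there only on $L\Z$. Call a function $F$ \emph{symmetric} if it is even,
$2L$-periodic, and satisfies $F(\bar r)=\overline{F(r)}$. Then
$F(-\bar r)=\overline{F(r)}$, so
\begin{equation}\tag{1.1}
F(i\delta),\ F(L+i\delta)\in\R,\qquad
\oint F\,dr=2\re\int_{i\delta}^{L+i\delta}F\,dr .
\end{equation}

Let $A=\max a$. For $0<\mu<A$ let $r_-(\mu)<r_+(\mu)$ be the two solutions of
$a(r)=\mu$ in $(0,L)$. By (b) they are analytic in $\mu$. For $f=1$ or $f=a'^2$,
put
\[
S_f(\mu)=\int_0^L f\,\Big(1-\frac{\mu^2}{a^2}\Big)_+^{1/2}dr\qquad(\mu>0).
\]
This function is continuous, positive for $\mu<A$, and zero for $\mu\ge A$.

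\begin{stmt}{(1.2) Proposition}
$S_f$ is analytic on $(0,A)$. For small $\mu>0$, with the principal square root,
\[
S_f(\mu)+\pi\mu=\frac12\oint f\,\Big(1-\frac{\mu^2}{a^2}\Big)^{1/2}dr .
\]
\end{stmt}

\pf Substitute $r=r_-+s(r_+-r_-)$. Then $1-\mu^2/a^2$ is $s(1-s)$ times a
positive analytic function of $(s,\mu)\in[0,1]\times(0,A)$. This proves the first
claim.

For small $\mu$, the points of the strip where $a\in[-\mu,\mu]$ are close to
$L\Z$. They are real, because near each point of $L\Z$ the map $a$ is injective
and commutes with conjugation. So the square root is holomorphic for
$0<\im r\le\delta$. Push the contour down to $[-L/2,3L/2]$, indented by small
semicircles above $0$ and $L$, and take real parts. The set $|a|>\mu$ contributes
$2S_f(\mu)$. Where $0<|a|<\mu$ the integrand is purely imaginary. Near $r_0=0$ or
$L$ the integrand is asymptotic to $i\mu/(r-r_0)$, since $f(r_0)=1$ and the root
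is positive directly above $r_0$. Each semicircle therefore contributes
$i\mu\cdot(-i\pi)=\pi\mu$ in the limit. \qed

\begin{stmt}{(1.3) Corollary}
$G_0(0)=L/\pi$, and $G_0$ is not constant if $g\in\mathcal M$.
\end{stmt}

\pf The value at $0$ is clear from (0.2). A unit speed geodesic with Clairaut
integral $a^2\dot\theta=\mu$ satisfies $\dot r^2=1-\mu^2/a^2$. Its length and its
change in $\theta$ between $r_-$ and $r_+$ are therefore
\[
\int_{r_-}^{r_+}\frac{dr}{\sqrt{1-\mu^2/a^2}}=S_1-\mu S_1',\qquad
\int_{r_-}^{r_+}\frac{\mu\,dr}{a^2\sqrt{1-\mu^2/a^2}}=-S_1' .
\]
If $G_0$ were constant, (1.2) would give $S_1=L-\pi\mu$ for small $\mu>0$, and
these two numbers would be $L$ and $\pi$. The geodesic would close up with length
$2L$, contrary to (c). \qed

\noindent\textbf{Remark}\quad The same formulae confirm that, for
$g\in\mathcal R^*$, the $p$-fold meridians form a whole component of the set of
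closed geodesics. If not, there are closed geodesics of length $2pL$ with Clairaut
integrals $\mu_n\downarrow0$. As $S_1-\mu S_1'\to L$ and $-S_1'\to\pi$, for large
$n$ they make $p$ oscillations and $p$ turns. Thus $S_1'(\mu_n)=-\pi$. By (1.2),
$S_1$ is analytic on $[0,A)$, so $S_1'\equiv-\pi$. The rotation number is then
constant, and the equator has no twist.

\section{The quantization rule}

Put $D=a\,d/dr$. The equation
$\Delta(ue^{im\theta})=\lambda^2ue^{im\theta}$, $m\in\Z$, reads
\begin{equation}\tag{2.1}
D^2u+(\lambda^2a^2-m^2)u=0 .
\end{equation}
It has regular singular points at $r_0=0$ and $L$, with exponents $\pm m$. Let
$u_0$ and $u_L$ be the Frobenius solutions, of the form $(r-r_0)^{|m|}$ times an
even real power series in $r-r_0$ with constant term $1$. Each is holomorphic in
the part $|\re r-r_0|<L$ of the strip, and
\begin{equation}\tag{2.2}
u_0(i\delta),\ u_L(L+i\delta)\in i^m\R .
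\end{equation}
Let $\Sigma_m=\Sigma_{-m}$ be the set of $\lambda\ge0$ for which $u_0$ and $u_L$
are proportional. The spectrum of $\sqrt\Delta$, with multiplicities, is the
disjoint union of the $\Sigma_m$, $m\in\Z$.

We write $\mu=m/\lambda$ and work in a truncated cone
$\Gamma=\{\lambda\ge\lambda_0,\ |\mu|\le\epsilon\}$ of the real
$(\lambda,m)$-plane. A \emph{symbol} of order $d$ is a smooth function on $\Gamma$
whose derivatives of each order $n$ are $O(\lambda^{d-n})$.

\begin{stmt}{(2.3) Proposition}
For small $\epsilon$ and large $\lambda_0$ there is a real symbol
\[
G(\lambda,m)\sim\sum_{j\ge0}\lambda^{1-2j}G_j(\mu),
\]
with $G_j$ even and analytic and $G_0,G_1$ given by \textup{(0.2)}, which has the
following property. For each $m\in\Z$ there is a smooth real function $\Theta_m$ on
the half-line $\{\lambda:(\lambda,m)\in\Gamma\}$ such that:

\textup{(i)} $\lambda\in\Sigma_m$ if and only if $\Theta_m(\lambda)\in\Z$;

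\textup{(ii)} $\Theta_m(\lambda)=G(\lambda,m)-\frac12+O(\lambda^{-\infty})$,
uniformly in $m$;

\textup{(iii)} $\Theta_m$ takes no integer value twice.
\end{stmt}

\pf Let $T$ be the closed triangle with vertices $i\delta$, $L/2$, $L+i\delta$.
Take $\epsilon$ so small that $|a|>2\epsilon$ on $T$ and on the line
$\im r=\delta$.

\smallskip
\emph{Step 1: the symbol.} In the part of the strip where $|a|>2\epsilon$, solve
\begin{equation}\tag{2.4}
P^2-\lambda^2(a^2-\mu^2)-P^{1/2}D^2P^{-1/2}=0
\end{equation}
by a formal series $P=\sum_{j\ge0}\lambda^{1-2j}P_j(r,\mu)$. The first terms are
\[
P_0=a(1-\mu^2/a^2)^{1/2},\qquad P_1=\tfrac12P_0^{-1/2}D^2P_0^{-1/2}.
\]
Since $P^{1/2}D^2P^{-1/2}=\frac34(DP/P)^2-\frac12D^2P/P$, equation (2.4) gives
$2P_0P_j$ in terms of $P_0,\dots,P_{j-1}$. The operator $D$ preserves parity. So,
by induction, $P_j/a$ is holomorphic in $(r,\mu^2)$ and is symmetric for real
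$\mu$.

From now on let $P$ be a Borel sum of the series, formed with real cutoffs in
$\lambda$. Then $k=P/a$ is holomorphic and symmetric in $r$, and the left side $E$
of (2.4) is $O(\lambda^{-\infty})$ on $T$. By decreasing $\epsilon$ and increasing
$\lambda_0$ we can make $k/\lambda$ as close to $1$ on $T$ as we wish. Define
\[
G=\frac1{2\pi}\oint k\,dr,\qquad G_j=\frac1{2\pi}\oint P_j\,\frac{dr}a .
\]
These are real by (1.1), and $G_0$ is as in (0.2). So is $G_1$: integrating by
parts and using $DP_0=a^2a'/P_0$, we get
\[
G_1=-\frac1{4\pi}\oint\big(DP_0^{-1/2}\big)^2\,\frac{dr}a
=-\frac1{16\pi}\oint\frac{a^3a'^2}{P_0^5}\,dr .
\]

\emph{Step 2: leaving the real axis.} On $T$ put
\[
w_\pm=P^{-1/2}\exp\Big(\pm i\int_{L/2}^rk\,dr\Big),\qquad P^{-1/2}(L/2)>0 .
\]
These functions satisfy
\[
D^2w_\pm+(\lambda^2a^2-m^2+E)w_\pm=0,\qquad w_-Dw_+-w_+Dw_-=2i .
\]
Let $u$ be a solution of (2.1) which is real on $(0,L)$. Define functions
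$\alpha,\beta$ by $u=\alpha w_-+\beta w_+$ and $Du=\alpha Dw_-+\beta Dw_+$. At
$L/2$ we have $\beta=\bar\alpha$, so $u\mapsto\alpha(L/2)$ is an $\R$-linear
isomorphism from the real solutions onto $\C$. With $\gamma=\beta w_+/w_-$ we have
$u=(\alpha+\gamma)w_-$, and variation of constants gives
\[
\alpha'=-\frac{E}{2iaP}(\alpha+\gamma),\qquad
\gamma'=2ik\gamma+\frac{E}{2iaP}(\alpha+\gamma).
\]
Follow the side of $T$ from $L/2$ to either upper vertex $r_1$. As $k/\lambda$ is
close to $1$, we have $\re\big(2ik\cdot(r_1-L/2)\big)\le-\delta\lambda$ along it.
Gronwall's inequality for $|\alpha|^2+|\gamma|^2$ shows that $\alpha$ and $\gamma$
are $O(|\alpha(L/2)|)$ on this side. The two equations then show that
$\alpha(r_1)-\alpha(L/2)$ and $\gamma(r_1)$ are
$O(\lambda^{-\infty})|\alpha(L/2)|$. Hence, uniformly in $\Gamma$,
\begin{equation}\tag{2.5}
u(r_1)=\alpha(L/2)\,w_-(r_1)\,\big(1+O(\lambda^{-\infty})\big).
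\end{equation}

\emph{Step 3: comparing arguments.} Let $\alpha_0,\alpha_L$ be the values of
$\alpha(L/2)$ for $u_0,u_L$. By (2.5),
\[
\frac{u_L(L+i\delta)}{u_0(i\delta)}
=\frac{\alpha_L}{\alpha_0}\Big(\frac{P(i\delta)}{P(L+i\delta)}\Big)^{1/2}
\exp\Big(-i\int_{i\delta}^{L+i\delta}k\,dr\Big)\big(1+O(\lambda^{-\infty})\big).
\]
The left side is real by (2.2). For $0<s\le\delta$ the numbers $a(is)/i$ and
$a(L+is)/i$ are real and non-zero, so they have the signs of $a'(0)=1$ and
$a'(L)=-1$. Also $k>0$ at both upper vertices, by (1.1). The square root is
therefore purely imaginary. Taking arguments and using (1.1) again,
\[
\frac1\pi\arg\frac{\alpha_L}{\alpha_0}\equiv G-\frac12+O(\lambda^{-\infty})
\pmod{\Z}.
\]
Let $\Theta_m$ be a continuous determination of the left side. Then (i) holds. If
$\lambda_0$ is large, the integer implicit in the congruence is constant along the
half-line. Subtracting it from $\Theta_m$ gives (ii).

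For (iii), consider the Wronskian
$W=u_0Du_L-u_LDu_0=4|\alpha_0|^2\im(\alpha_L/\alpha_0)$. At a point of $\Sigma_m$
we have $u_L=\kappa u_0$, with $\kappa=\alpha_L/\alpha_0$ real and non-zero. Green's
formula, applied to (2.1) and its derivative in $\lambda$, gives there
\[
4\pi|\alpha_0|^2\kappa\,\frac{d\Theta_m}{d\lambda}=\frac{dW}{d\lambda}
=2\lambda\int_0^Lu_0u_L\,a\,dr=2\lambda\kappa\int_0^Lu_0^2\,a\,dr .
\]
So $\Theta_m'>0$ wherever $\Theta_m\in\Z$, which proves (iii). \qed

\noindent\textbf{Example}\quad For $a=\sin r$ one may let $\delta\to\infty$ in
(0.2), and one finds $G_0=1$, $G_1=1/8$. This agrees with the exact rule
$(\lambda^2+\frac14)^{1/2}\in\Z+\frac12$ for the round sphere.

\begin{stmt}{(2.6) Corollary}
The spectrum determines $L$.
\end{stmt}

\pf Since $\Sigma_m=\Sigma_{-m}$, the set $\Sigma_0$ consists exactly of the
eigenvalues of $\sqrt\Delta$ of odd multiplicity. By (2.3) it has
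$L\lambda/\pi+O(1)$ elements below $\lambda$. \qed

\section{The wave trace at the meridian lengths}

Let $g,\tilde g\in\mathcal M$ be isospectral, and mark the objects attached to
$\tilde g$ with a tilde. By (2.6), $L=\tilde L$. In the variables $(\lambda,m)$,
\begin{equation}\tag{3.1}
\nabla G=(G_0-\mu G_0',\ G_0')+O(\lambda^{-2})=(L/\pi,\ 0)+O(|\mu|+\lambda^{-2}).
\end{equation}
By (1.3) and (3.1) we may take one cone $\Gamma$ for both metrics, so small that
for each of them
\begin{equation}\tag{3.2}
\partial_\lambda G\ge L/2\pi\ \text{ on }\Gamma,\qquad
G_0'(\mu)\ne0\ \text{ for }0<|\mu|\le\epsilon .
\end{equation}
Fix a real $\chi\in C_c^\infty(-\epsilon,\epsilon)$ equal to $1$ near $0$, and put
\[
J_p(\lambda)=\int\chi(\mu)\,e^{2\pi ipG(\lambda,\lambda\mu)}\,d\mu .
\]

\begin{stmt}{(3.3) Proposition}
$J_p(\lambda)-\tilde J_p(\lambda)=O(\lambda^{-\infty})$ for each integer $p\ge1$.
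\end{stmt}

We will use two standard facts, valid on any closed Riemannian manifold.

\smallskip
\emph{Functional calculus} ([St]; see also [T, Ch.~XII]). Let $A_1,A_2$ be
commuting self-adjoint classical pseudodifferential operators of order one, with
principal symbols $\sigma_1,\sigma_2$, such that $A_1^2+A_2^2$ is elliptic. If
$\psi$ is a symbol of order zero on $\R^2$, then $\psi(A_1,A_2)$ is a
pseudodifferential operator of order zero with principal symbol
$\psi(\sigma_1,\sigma_2)$.

\smallskip
\emph{Poisson relation.} If $B$ is a pseudodifferential operator, then
$\Tr Be^{-it\sqrt\Delta}$ is smooth near $t_0$ unless the geodesic flow at time
$t_0$ fixes a point of the microsupport of $B$. This follows, on composing with $B$
and taking the trace, from the fact that the wave front relation of
$e^{-it\sqrt\Delta}$ is the graph of the geodesic flow [D.G, \S1].

\medskip
\noindent\textbf{Proof of (3.3)}: Fix $p$. By (3.2) and integration by parts in
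$\mu$, another choice of $\chi$ changes $J_p$ and $\tilde J_p$ by
$O(\lambda^{-\infty})$. So we may shrink $\supp\chi$ depending on $p$. Let
$\eta(\lambda)$ be smooth, supported in $\lambda>\lambda_1\ge\lambda_0$, and equal
to $1$ for large $\lambda$. Put $\psi(\lambda,m)=\eta(\lambda)\chi(m/\lambda)$. We
write $\equiv$ for equality modulo functions of $t$ which are smooth near $2pL$.

\smallskip
\emph{Step 1: localization.} The microsupport of
$B=1-\psi(\sqrt\Delta,-i\partial_\theta)$ contains no covector of zero angular
momentum. Indeed, take a cutoff $\psi_1$ of the same form with
$\psi_1(1-\psi)=0$. Then $\psi_1(\sqrt\Delta,-i\partial_\theta)$ is elliptic at
those covectors, and its product with $B$ is zero. By (c) and the Poisson relation,
\[
Z(t):=\Tr e^{-it\sqrt\Delta}\equiv
\sum_{m\in\Z}\ \sum_{\lambda\in\Sigma_m}\psi(\lambda,m)e^{-it\lambda}.
\]
Fix $(l,m)\in\Z^2$ and consider the equations $\Theta_m(\lambda)=l$ and
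$G(\lambda,m)=l+\frac12$. By (2.3) and (3.2), each has at most one solution. If one
of them has a large solution in $\supp\psi$, then by the intermediate value theorem
the other has a solution at distance $O(\lambda^{-\infty})$. So we may sum over the
solutions of the second equation instead, with a smooth error. Poisson summation in
$(l,m)$, followed by the substitution $l=G-\frac12$, gives
\begin{equation}\tag{3.4}
Z(t)\equiv\sum_{n,q\in\Z}(-1)^n\iint\psi\,\partial_\lambda G\;
e^{i\Phi_{nq}}\,d\lambda\,dm,\qquad \Phi_{nq}=2\pi(nG+qm)-t\lambda .
\end{equation}
This holds in the sense of distributions, since pairing with a test function in
$t$ turns the summand into a Schwartz function of $(l,m)$.

\smallskip
\emph{Step 2: only one term matters.} We use non-stationary phase in the following
form. Suppose that $\Phi/R$ is bounded among real symbols of order one, and that
$|\nabla\Phi|\ge cR$ on the support of the amplitude, which is a symbol. Then each
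integration by parts gains a factor $(R\lambda)^{-1}$. A derivative in $t$ costs
only a factor $\lambda$. So the integral is smooth in $t$, and each of its
derivatives is $O(R^{-\infty})$. For smoothness alone, it is enough to have the
lower bound for large $\lambda$.

For $|t-2pL|\le L$ and $(n,q)\ne(p,0)$, the vector $(2nL-t,\,2\pi q)$ has length
at least $c_p(1+|n|+|q|)$, with $c_p>0$. By (3.1) it differs from
$\nabla\Phi_{nq}$ by at most $c_p|n|/2$ on $\supp\psi$, once $\supp\chi$ is small
and $\lambda_1$ is large. Taking $R=1+|n|+|q|$, we see that these terms of (3.4)
have a smooth sum.

In the remaining term write $\Phi=\Phi_{p0}$. Since
$2\pi p\,\partial_\lambda G\,e^{i\Phi}=(t-i\partial_\lambda)e^{i\Phi}$, we obtain
\[
(-1)^p\,2\pi p\,Z(t)\equiv t\,Y(t)+i\iint\partial_\lambda\psi\;e^{i\Phi}\,d\lambda\,dm,
\]
where
\[
Y(t)=\iint\psi\,e^{i\Phi}\,d\lambda\,dm
=\int\eta(\lambda)\,\lambda J_p(\lambda)\,e^{-it\lambda}\,d\lambda .
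\]
For large $\lambda$, the function $\partial_\lambda\psi$ is supported where
$\mu\in\supp\chi'$. There $\partial_m\Phi$ is bounded away from zero by (3.1) and
(3.2), so the integral containing $\partial_\lambda\psi$ is smooth. We use the same
$\psi$ for both metrics. Since $Z=\tilde Z$, it follows that $Y-\tilde Y$ is smooth
near $2pL$.

\smallskip
\emph{Step 3: other times.} By (3.1) and (3.2), the leading part of $\nabla\Phi$
vanishes only when $\mu=0$ and $t=2pL$. Hence $Y$ and $\tilde Y$ are smooth away
from $2pL$. They decrease rapidly with all derivatives as $|t|\to\infty$ (take
$R=|t|$). Thus $Y-\tilde Y$ is a Schwartz function, and so is its inverse Fourier
transform $\eta\lambda(J_p-\tilde J_p)$. \qed

\section{Proof of the Main Lemma}

\subsection{Separating the powers of $p$}

Put $\tau=2\pi p\lambda$ and $z=(2\pi p)^2$. The phase of $J_p$ becomes
\[
2\pi pG\sim\tau G_0+\sum_{j\ge1}z^j\tau^{1-2j}G_j .
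\]
Expand formally in powers of $z$:
\[
\exp\Big(i\sum_{j\ge1}z^j\tau^{1-2j}G_j\Big)=\sum_{n\ge0}z^nC_n(\tau,\mu),
\qquad C_0=1,\quad C_1=iG_1/\tau .
\]
The $C_n$ do not depend on $p$. They are polynomials in $1/\tau$, and
$C_n=O(\tau^{-n})$ because $2j-1\ge j$. Hence, for fixed $p$ and $N$,
\[
J_p\Big(\frac\tau{2\pi p}\Big)=\sum_{n<N}(2\pi p)^{2n}Q_n(\tau)+O(\tau^{-N}),
\qquad Q_n=\int\chi\,C_n\,e^{i\tau G_0}\,d\mu .
\]
Apply (3.3) with $p=1,\dots,N$ and invert the Vandermonde matrix
$\big((2\pi p)^{2n}\big)$. We find $Q_n-\tilde Q_n=O(\tau^{-N})$ for $n<N$. As $N$
is arbitrary, the cases $n=0,1$ show that the integrals
\begin{equation}\tag{4.1}
\int\chi\,e^{i\tau G_0}\,d\mu,\qquad\int\chi\,G_1\,e^{i\tau G_0}\,d\mu
\end{equation}
agree with those of $\tilde g$ up to $O(|\tau|^{-\infty})$ as $\tau\to+\infty$. By
complex conjugation the same is true as $\tau\to-\infty$.

\subsection{Recovering $G_0$ and $G_1$}

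Let $\nu_0$ and $\nu_1$ be the images of the measures $\chi\,d\mu$ and
$\chi G_1\,d\mu$ under the map $G_0$. Their Fourier transforms are the integrals
(4.1). So $\nu_0-\tilde\nu_0$ and $\nu_1-\tilde\nu_1$ have smooth densities.

As $G_0$ is even, analytic and not constant, near $0$ we can write
$G_0=L/\pi\pm y(\mu)^{2d}$, with $d\ge1$ and $y$ analytic, $y(0)=0$, $y'(0)>0$. By
(3.2), $\nu_0$ and $\nu_1$ have no atoms and lie on one side of $L/\pi$. For small
$x>0$ the set $\{|G_0-L/\pi|\le x\}$ is an interval $[-b(x),b(x)]$, where
$b(x)=y^{-1}(x^{1/2d})$. The masses of $\nu_0$ and $\nu_1$ within distance $x$ of
$L/\pi$ are
\begin{equation}\tag{4.2}
2b(x)\qquad\text{and}\qquad2\int_0^{b(x)}G_1\,d\mu .
\end{equation}

The side of $L/\pi$ is the same for both metrics. Otherwise $\nu_0-\tilde\nu_0$
would give a mass of order $x^{1/2d}$ to an interval of length $x$, although its
density is bounded. The two smooth densities therefore vanish on the other side of
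$L/\pi$, and hence to infinite order at $L/\pi$. So the quantities (4.2) differ from
those of $\tilde g$ by $O(x^\infty)$. The differences are convergent power series
in $x^{1/(2d\tilde d)}$, and must vanish identically. The first identity,
$b=\tilde b$, gives $G_0=\tilde G_0$ near $0$. Differentiating the second gives
$G_1=\tilde G_1$ near $0$. \qed

\section{Proof of the Final Lemma}

Since $G_0=\tilde G_0$, Proposition (1.2) gives $S_1=\tilde S_1$ for small $\mu$.
By analyticity and continuity this persists up to $\mu=\min(A,\tilde A)$. As $A$ is
the first zero of $S_1$, we get $A=\tilde A$ and $S_1=\tilde S_1$ everywhere.

By (0.2), the even Taylor coefficients of $G_1$ are non-zero universal multiples of
the numbers $\oint a'^2a^{-2j}dr$, $j\ge1$. These numbers also give every Taylor
coefficient of $\oint a'^2(1-\mu^2/a^2)^{1/2}dr$ except the constant term. By (1.2),
$S_{a'^2}-\tilde S_{\tilde a'^2}$ is constant for small $\mu$, and hence on $(0,A]$.
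It vanishes for $\mu\ge A$, so it is zero everywhere.

For $n\ge1$, Fubini's theorem gives
\[
\int_0^\infty\mu^{n-1}S_f(\mu)\,d\mu
=\Big(\int_0^1s^{n-1}\sqrt{1-s^2}\,ds\Big)\int_0^Lf\,a^n\,dr .
\]
Put $v_\pm(x)=|a'(r_\pm(x))|$. These functions are positive and analytic on $(0,A)$.
We have shown that the moments
\[
\int_0^La^n\,dr=\int_0^Ax^n\Big(\frac1{v_-}+\frac1{v_+}\Big)dx,\qquad
\int_0^La'^2a^n\,dr=\int_0^Ax^n(v_-+v_+)\,dx
\]
are the same for both metrics, for all $n\ge1$. By the Weierstrass approximation
theorem, so are the functions $1/v_-+1/v_+$ and $v_-+v_+$, and hence so is
$v_-v_+$. Therefore
\[
(\tilde v_--v_-)(\tilde v_--v_+)=0\quad\text{on }(0,A).
\]
By analyticity one factor vanishes identically. The reflection $r\mapsto L-r$
exchanges $v_-$ and $v_+$ and does not change the isometry class of $g$, so we may
assume that $\tilde v_-=v_-$. Then
\[
r_-(x)=\int_0^x\frac{ds}{v_-(s)}=\tilde r_-(x).
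\]
Thus $a=\tilde a$ on an interval, and by analyticity on all of $\R$. This proves
the Final Lemma, and with it the Theorem. \qed

\end{document}
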